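\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ma}{\mathfrak{M}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Obl}{Obl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Online vector balancing: from adaptive to oblivious adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

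\begin{abstract}
In online vector balancing, an oblivious adversary with $T$ rounds can imitate an adaptive adversary for about $\log T$ rounds by guessing. We prove a converse in every norm, up to an additive term that does not depend on $T$. For every set of sparse vectors, the optimal discrepancy against an oblivious adversary is at most a constant times the value of the adaptive game with $\log T$ rounds, plus a multiple of the mean norm of a Laplace vector. This determines the optimum up to constant factors in every $\ell_p^n$ with $p<\infty$, and up to an additive $O(\log n)$ in $\ell_\infty^n$. For the unit ball of an arbitrary normed space the same holds with Banaszczyk's offline bound as the additive term, which sharpens the general bound of Kulkarni, Reis and Rothvoss. The proofs turn a deterministic strategy, or a martingale inequality, into a measure that dominates the discrepancy vector in the convex order at all times.
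\end{abstract}
\maketitle

\section{Introduction}

\subsection{Online balancing and its two adversaries}

Fix a norm $\|\cdot\|$ on $\R^n$ and a bounded set $\V\subset\R^n$ that contains a nonzero vector. Vectors $v_1,v_2,\dots\in\V$ are presented in turn, and each must receive a sign $\varepsilon_t\in\{-1,+1\}$ before the next is shown. Put
\[
d_0=0,\qquad d_t=d_{t-1}+\varepsilon_tv_t,\qquad M_T=\max_{t\le T}\|d_t\|.
\]
Online carpooling~\cite{FW83,AAN98} is the case of the sup norm and the vectors $\one_i-\one_j$, where $\one_1,\dots,\one_n$ is the standard basis.

An \emph{adaptive} adversary sees each sign before choosing the next vector. The value of this game over $k$ rounds is
\[
A(k)=\inf_{\text{deterministic algorithms}}\ \sup_{v_1,\dots,v_k\in\V}M_k .
\]
An \emph{oblivious} adversary commits to all the vectors at the start. The corresponding value is
\[
\Obl(T)=\inf_{\text{randomized algorithms}}\ \sup_{v_1,\dots,v_T\in\V}\E M_T .
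\]
Throughout, $T\ge2$ and $\ell=\lceil\log T\rceil$. Our subject is the relation between $\Obl(T)$ and $A(\ell)$.

\subsection{Background and main results}

The adaptive game was introduced by Spencer~\cite{Spe77} and studied for general sets $\V$ by B\'ar\'any~\cite{Bar79}. For Euclidean unit vectors in the sup norm its value can be of order $\sqrt k$. After work of Alweiss, Liu and Sawhney~\cite{ALS21} and of Liu, Sah and Sawhney~\cite{LSS22}, Kulkarni, Reis and Rothvoss~\cite{KRR24} showed that the oblivious value is $\Theta(\sqrt{\log T})$. Aden-Ali~\cite{AA26} attained this bound in linear time. Altschuler and Tikhomirov~\cite{AT26} obtained the bound $O(\sqrt s)$ for $s$-sparse vectors in $[-1,1]^n$, for horizons up to $\exp(c_\eta s/\log^{2+\eta}(es))$.

For carpooling, the adaptive value is $\Theta(\min\{k^{1/3},n\})$. The lower bound is due to Ajtai et al.~\cite{AAN98}, and the upper bound to Bansal, Prabhu, Singla and Sundaram~\cite{BPSS26}. Lei~\cite{Lei26} recently proved the oblivious bound $O((\log T)^{1/3})$ conjectured in~\cite{KRR24}.

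In both~\cite{KRR24} and~\cite{Lei26}, the answer is the adaptive value with $k$ replaced by $\log T$. The two lower bounds come from the same guessing argument. The upper bounds are specific to their problems: one rests on subgaussian tails, and the other adds a combinatorial analysis of nearly greedy orientations. We give a general reason for this pattern. Our first theorem uses an optimal adaptive strategy as a black box, so it applies even when the adaptive value is unknown.

\begin{theorem}\label{thm:main}
Let $Z$ be an integrable random vector in $\R^n$ whose density $\rho$ is even and satisfies
\begin{equation}\label{eq:lip}
\rho(x+zv)\ge e^{-|z|}\rho(x)\qquad(x\in\R^n,\ v\in\V,\ z\in\R).
\end{equation}
There is a randomized online algorithm such that, for all integers $k,T\ge1$ and every sequence in $\V$ fixed in advance,
\begin{equation}\label{eq:tail}
\Pr\bigl(M_T\ge400\,\E\|Z\|+800A(k)\bigr)\le2Te^{-k}.
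\end{equation}
Moreover,
\begin{equation}\label{eq:main}
\tfrac1{10}A(\ell)\le\Obl(T)\le1200A(\ell)+600\,\E\|Z\|.
\end{equation}
\end{theorem}

Such a $Z$ exists for every bounded $\V$. If $\|v\|_1\le s$ on $\V$, one can take $\rho(x)$ proportional to $e^{-\|x\|_1/s}$, which gives the following.

\begin{corollary}\label{cor:sparse}
Let $\V\subseteq[-1,1]^n$ consist of vectors with at most $s$ nonzero coordinates.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item In the sup norm, $\frac1{10}A(\ell)\le\Obl(T)\le1200A(\ell)+600s\log(en)$.
\item Suppose that for every $i$ some $v\in\V$ has $|v(i)|\ge1/2$. In the $\ell_p$ norm, for $1\le p<\infty$ and all $T\ge n$,
\[
\Obl(T)=\Theta_{s,p}\bigl(n^{1/p}+A(\ell)\bigr).
\]
\item For weighted carpooling, that is, $\V=\{w(\one_i-\one_j):0\le w\le1\}$, in the $\ell_p$ norm with $2\le p<\infty$ and $T\ge n\ge2$,
\[
\Obl(T)=\Theta_p\Bigl(n^{1/p}+\min\{(\log T)^{1/3},n\}^{1+1/p}\Bigr).
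\]
\end{enumerate}
\end{corollary}

For dense vectors, condition~\eqref{eq:lip} can force $Z$ to be large. Our second theorem replaces $Z$ by a standard Gaussian vector $G$. Let $\xi_1,\xi_2,\dots$ be independent uniform signs, and put
\[
\Ma(k)=\sup\,\E\Big\|\sum_{i=1}^k\xi_iw_i\Big\|,
\]
where the supremum is over all choices of $w_i\in\V\cup\{0\}$ as functions of $\xi_1,\dots,\xi_{i-1}$. This is the quantity behind martingale type~\cite{Pis75}.

\begin{theorem}\label{thm:gauss}
If $\V$ lies in the Euclidean unit ball, then
\begin{equation}\label{eq:gauss}
\Obl(T)\le400\bigl(\E\|G\|+\Ma(\ell)\bigr).
\end{equation}
If in addition $\V$ is the unit ball of $\|\cdot\|$ and $n\ge2$, then $\Ma(k)\le280A(k)$ for all $k$. In that case, for an absolute constant $C$,
\[
\tfrac1{10}A(\ell)\le\Obl(T)\le C\bigl(A(\ell)+\E\|G\|\bigr).
\]
\end{theorem}

Every normed space satisfies the Euclidean hypothesis after a linear change of coordinates, and $O(\E\|G\|)$ is Banaszczyk's offline bound~\cite{Ban98}. The subgaussian guarantee of~\cite{KRR24} gives $O(\E\|G\|+\sigma\sqrt{\log T})$, where $\sigma=\max_{\|x\|_2\le1}\|x\|$. Since $\Ma(k)\le\sigma\sqrt k$, the bound~\eqref{eq:gauss} is never of larger order. Since also $\Ma(k)\le k\sup_\V\|v\|$, it can be much smaller when $\V$ is small in the given norm. The second part of the theorem shows that, for unit balls, the term containing $T$ is now optimal in every normed space.

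Two limitations should be stated. First, the algorithms are existential, like those of~\cite{KRR24,Lei26}, and we claim no bound on their running time. Second, we have not removed the additive terms. In particular, Corollary~\ref{cor:sparse}(i) recovers the cube root bound for carpooling only when $\log T\ge\log^3n$. It does not contain the theorems of~\cite{Lei26} or~\cite{AT26} at polynomial horizons.

\subsection{Ideas of the proof}

We start from Lei's method~\cite{Lei26}, which keeps the law of $d_t$ below a Gaussian measure in the convex order. If no moves are prescribed, that argument needs only one property of the Gaussian: on lines parallel to the incoming vector, its conditional densities are small. A density with this property need not be smooth, log-concave or of product form. Section~\ref{sec:algorithm} gives a sufficient condition, which we call flatness, and an algorithm for any flat density.

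We then build flat densities with the right tails. Let $K_j$ be the convex hull of the positions that a good deterministic strategy can reach in $j$ rounds, together with their negatives. The strategy answers every vector $v$, so each point of $K_j$ lies on a translate of the segment $[0,v]$ inside $K_{j+1}$. This is a finite-time form of the closed sets of B\'ar\'any~\cite{Bar79}. After a dilation, giving the $j$-th set weight $e^{-j}$ therefore produces a flat function.

With respect to Lebesgue measure, most of this weight could sit at $j$ of order $n$. We prevent this by adding a ball to each $K_j$ and multiplying by $\rho$. Both operations preserve flatness, and afterwards the level $j$ has an exponential tail with absolute constants. This is done in Section~\ref{sec:adaptive}.

A Gaussian factor is too steep for this construction. Section~\ref{sec:martingale} therefore uses a two-sided potential, obtained by optimal stopping in the manner of Pisier's renorming~\cite{Pis75}. The lower bounds are in Section~\ref{sec:lower}. Sections~\ref{sec:onedim} and~\ref{sec:selection} prove that the algorithm is well defined.

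\section{Preliminaries}

Let $B$ be the closed unit ball of $\|\cdot\|$, and let $\|\cdot\|_*$ be the dual norm. We set $A(0)=0$. The function $A$ is nondecreasing, and $A(1)=\sup_\V\|v\|>0$. Playing two strategies one after the other shows that
\begin{equation}\label{eq:subadd}
A(j+k)\le A(j)+A(k).
\end{equation}

We pass from single times to $M_T$ as follows. Suppose that $R>0$ and $\E(\|d_t\|-R)_+\le\delta R$ for every $t$. Since $(M_T-R)_+\le\sum_{t=1}^T(\|d_t\|-R)_+$, we get
\begin{equation}\label{eq:union}
\E M_T\le(1+T\delta)R,\qquad \Pr(M_T\ge2R)\le T\delta .
\end{equation}

\section{The algorithm}\label{sec:algorithm}

\subsection{Flat densities and admissible selections}

\begin{definition}\label{def:flat}
An even probability density $\pi$ on $\R^n$ with a finite first moment is \emph{flat} if, for every $x\in\R^n$ and $v\in\V$, there is an interval $J\subset\R$ of length $100$ such that
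\[
\pi(x+zv)\ge e^{-2}\pi(x)\qquad\text{for all }z\in J .
\]
\end{definition}

Let $\mathcal C$ be the cone of nonnegative convex Lipschitz functions on $\R^n$. For a finitely supported probability measure $\mu$, write $\mu\cx\pi$ if $\int f\,d\mu\le\int f\,d\pi$ for all $f\in\mathcal C$.

A \emph{selection} is a function $p\colon\supp\mu\to[0,1]$. Given a vector $v$, let $\mu^{p,v}$ be the law obtained by drawing $x$ from $\mu$ and moving to $x+v$ with probability $p(x)$, and to $x-v$ otherwise. The selection is \emph{admissible} if $\mu^{p,v}\cx\pi$.

\begin{theorem}\label{thm:selection}
If $\pi$ is flat, $\mu\cx\pi$ and $v\in\V$, then the admissible selections form a nonempty compact convex set.
\end{theorem}

This is the analogue for flat densities of~\cite[Theorem~3.3]{Lei26}. We prove it in Section~\ref{sec:selection}.

\subsection{Definition of the algorithm}

Fix a flat density $\pi$, and let $\mu_0$ be the unit mass at the origin. As $\pi$ has mean zero, Jensen's inequality gives $\mu_0\cx\pi$. When $v_t$ arrives, let $p_t$ be the admissible selection for $\mu_{t-1}$ and $v_t$ of least Euclidean norm, and put $\mu_t=\mu_{t-1}^{p_t,v_t}$. Using fresh randomness, the algorithm takes $\varepsilon_t=+1$ with probability $p_t(d_{t-1})$.

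\begin{proposition}\label{prop:alg}
Let $X$ have the flat density $\pi$. On every sequence fixed in advance, this algorithm satisfies
\[
\E(\|d_t\|-R)_+\le\E(\|X\|-R)_+\qquad\text{for all }t\ge0,\ R\ge0 .
\]
\end{proposition}

\begin{proof}
The measures $\mu_t$ and the selections $p_t$ depend only on the vectors, so they are not random. By induction, $d_t$ has law $\mu_t$, and $\mu_t\cx\pi$. The function $(\|\cdot\|-R)_+$ belongs to $\mathcal C$.
\end{proof}

\section{Flat densities from adaptive strategies}\label{sec:adaptive}

\subsection{Reachable sets}

We first remove the dependence of the adaptive strategy on its horizon.

\begin{lemma}\label{lem:anytime}
Some deterministic algorithm satisfies $\|d_j\|\le4A(j)$ for every $j\ge1$ and every sequence in $\V$.
\end{lemma}

\begin{proof}
Put $a_i=2^iA(1)$ for $i\ge0$, and $k_i=\sup\{k:A(k)<a_i\}$ for $i\ge1$. There is an algorithm that keeps the norm at most $a_i$ for $k_i$ rounds. For finite $k_i$ this follows from the definition of $A$. For $k_i=\infty$ it follows by compactness: algorithms form a product of two-point spaces, and success for $k$ rounds is a closed condition that becomes stronger as $k$ grows.

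Run these algorithms in successive phases of lengths $k_1,k_2,\dots$, each on the vectors of its own phase. Given $j\ge1$, let $i\ge1$ be least with $A(j)<a_i$. Then $j\le k_i$, so round $j$ belongs to one of the first $i$ phases. Hence
\[
\|d_j\|\le a_1+\dots+a_i\le4a_{i-1}\le4A(j).\qedhere
\]
\end{proof}

Let $P_j$ be the set of all points $\pm d_i$ with $0\le i\le j$ that this algorithm produces, over all input sequences. Let $K_j$ be the closed convex hull of $P_j$. These sets are compact and symmetric, and
\begin{equation}\label{eq:chain}
\{0\}=K_0\subseteq K_1\subseteq\cdots,\qquad K_j\subseteq4A(j)B .
\end{equation}

\begin{lemma}\label{lem:segment}
For every $x\in K_j$ and $v\in\V$ there is $\theta\in[0,1]$ such that $x+zv\in K_{j+1}$ for all $z\in[\theta-1,\theta]$.
\end{lemma}

\begin{proof}
Consider the pairs $(x,\theta)\in\R^n\times[0,1]$ for which both $x+\theta v$ and $x+(\theta-1)v$ lie in $K_{j+1}$. They form a compact convex set, so its projection to $\R^n$ is compact and convex. It is enough to show that this projection contains $P_j$.

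Let $x\in P_j$. Then $x\in P_{j+1}$. Appending $v$ to an input that produced $\pm x$ shows that $x+v$ or $x-v$ also lies in $P_{j+1}$. Take $\theta=1$ in the first case and $\theta=0$ in the second.
\end{proof}

\subsection{The density}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Put $r=2\E\|Z\|$ and
\[
\Psi(y)=\min\{j\ge0:y\in rB+K_j\},
\]
with $\Psi(y)=\infty$ if there is no such $j$. By Markov's inequality, $\Psi(Z)=0$ with probability at least $1/2$. Hence $c=\E e^{-\Psi(Z)}\ge1/2$. Let $Y$ have the density
\[
\varphi(y)=c^{-1}\rho(y)e^{-\Psi(y)},
\]
and let $X=100Y$. The density $\varphi$ is even and at most $2\rho$, so $X$ is symmetric and integrable.

To check flatness, fix $v\in\V$ and $y$ with $\Psi(y)=j<\infty$. Write $y=b+x$ with $b\in rB$ and $x\in K_j$, and take $\theta$ from Lemma~\ref{lem:segment}. For $z\in[\theta-1,\theta]$ we have $\Psi(y+zv)\le j+1$ and $|z|\le1$. Together with~\eqref{eq:lip}, this gives
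\[
\varphi(y+zv)\ge e^{-2}\varphi(y)
\]
on an interval of length one. If $\Psi(y)=\infty$, the inequality is trivial. Dilating by $100$ shows that the density of $X$ is flat.

Put $R_j=100(r+4A(j))$. By~\eqref{eq:chain}, $\|X\|\le R_j$ on the event $\Psi(Y)=j$, and this event has probability at most $2e^{-j}$. For $k\ge1$, inequality~\eqref{eq:subadd} gives $R_{k+i}-R_k\le400\,iA(1)\le iR_k$. Therefore
\[
\E(\|X\|-R_k)_+\le\sum_{i\ge1}2e^{-k-i}\,iR_k\le2e^{-k}R_k .
\]
Apply Proposition~\ref{prop:alg} and~\eqref{eq:union} with $\delta=2e^{-k}$. Since $R_k=200\,\E\|Z\|+400A(k)$, we obtain~\eqref{eq:tail}. Taking $k=\ell$ gives $\E M_T\le3R_\ell$, which is the upper bound in~\eqref{eq:main}.
\end{proof}

\section{Flat densities from martingales}\label{sec:martingale}

Call $S=\sum_i\xi_iw_i$ a \emph{stopped sum} if it has finitely many terms, each $w_i\in\V\cup\{0\}$ is a function of $\xi_1,\dots,\xi_{i-1}$, and $w_i=0$ implies $w_{i+1}=0$. Let $N$ be the random number of nonzero terms.

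\begin{lemma}\label{lem:stopped}
Every stopped sum satisfies $\E\|S\|\le\Ma(k)(1+\E N/k)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
For $b\ge0$, the block of terms $bk+1,\dots,bk+k$ vanishes unless $N>bk$. This event is determined by $\xi_1,\dots,\xi_{bk}$. Given these signs, the sum of the block has expected norm at most $\Ma(k)$. Thus
\[
\E\|S\|\le\Ma(k)\sum_{b\ge0}\Pr(N>bk)=\Ma(k)\,\E\lceil N/k\rceil .\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:gauss}]
Put $r=2\E\|G\|$, $\lambda=\ell/\Ma(\ell)$ and $u(y)=\lambda(\|y\|-r)_+$. Define
\[
\Psi(y)=\sup\,\E\bigl[u(y+S)-N\bigr],
\]
where the supremum is over stopped sums. The function $\Psi$ is convex. It is even, because $-S$ has the law of a stopped sum with the same $\E N$. The empty sum and Lemma~\ref{lem:stopped} give
\begin{equation}\label{eq:sandwich}
u\le\Psi\le u+\ell .
\end{equation}
A stopped sum may begin with $w_1=v\ne0$ and continue with a different stopped sum for each value of $\xi_1$. Hence, for all $v\in\V$,
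\[
\tfrac12\bigl(\Psi(y+v)+\Psi(y-v)\bigr)\le\Psi(y)+1 .
\]

Let $\Phi(y)=\frac12\|y\|_2^2+\Psi(y)$. Since $\|v\|_2\le1$, the average of $\Phi(y+v)$ and $\Phi(y-v)$ is at most $\Phi(y)+3/2$. By convexity, $\Phi\le\Phi(y)+3/2$ on one of the segments $[y,y+v]$ and $[y-v,y]$. So if $Y$ has density proportional to $e^{-\Phi}$, then $X=100Y$ has a flat density.

By~\eqref{eq:sandwich} and Markov's inequality, $\E e^{-\Psi(G)}\ge e^{-\ell}/2$. Consequently
\[
\E e^{u(Y)}=\frac{\E e^{u(G)-\Psi(G)}}{\E e^{-\Psi(G)}}\le2e^{\ell},
\]
and $\Pr(\|Y\|>r+2\Ma(\ell)+z)\le2e^{-\ell-\lambda z}$ for $z\ge0$. Put $R=100(r+2\Ma(\ell))$ and integrate over $z$ to get
\[
\E(\|X\|-R)_+\le200e^{-\ell}/\lambda\le e^{-\ell}R .
\]
Proposition~\ref{prop:alg} and~\eqref{eq:union} now give $\E M_T\le2R$, which is~\eqref{eq:gauss}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Guessing}

The next argument is the one used for particular problems in~\cite{AAN98,KRR24}.

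\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $k\ge1$ be the largest integer with $k2^k\le T$. Then $T<(k+1)2^{k+1}\le16^k$, so $\ell\le3k$ and $A(\ell)\le3A(k)$. Fix $a<A(k)$. By backward induction on the $k$ rounds, the adaptive adversary has a strategy that forces $M_k>a$ whatever the signs are.

Form $2^k$ consecutive blocks of $k$ rounds, and fill any remaining rounds arbitrarily. For each block, independently draw a uniform string in $\{-1,+1\}^k$. Present the vectors that the adaptive strategy would choose if it received this string as its answers.

Condition on the randomness of the algorithm and on the earlier blocks. Exactly one string agrees with the signs that the algorithm gives when that string is used. If it is drawn, some partial sum within the block has norm greater than $a$, so $M_T>a/2$. This happens in at least one block with probability at least $1-1/e$.

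Averaging over the strings, some fixed sequence has $\E M_T\ge(1-1/e)a/2$. Letting $a$ increase to $A(k)$ gives $\Obl(T)\ge(1-1/e)A(\ell)/6\ge A(\ell)/10$.
\end{proof}

\subsection{Unit balls}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:gauss}]
Let $\V=B$ and $n\ge2$. Take a sum $S=\sum_{j\le k}\xi_jw_j$ as in the definition of $\Ma(k)$. Choose a random vector $g$ with $\|g\|_*\le1$ and $\langle g,S\rangle=\|S\|$. Write
\[
q_j=\E[g\mid\xi_1,\dots,\xi_j]=q_{j-1}+\xi_j\delta_j,
\]
where $\delta_j$ depends on $\xi_1,\dots,\xi_{j-1}$. Then
\begin{equation}\label{eq:dual}
\E\|S\|=\sum_j\E\langle\delta_j,w_j\rangle\le\sum_j\E\|\delta_j\|_* .
\end{equation}

Fix $f$ with $\|f\|_*=1$, and put $p_j=4f+q_j$. Let $h_j$ be the support function of the set $K_j$ from Section~\ref{sec:adaptive}. Condition on $\xi_1,\dots,\xi_{j-1}$, and choose $x\in K_{j-1}$ with $\langle p_{j-1},x\rangle=h_{j-1}(p_{j-1})$. By duality there is $v\in B$ with
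\[
\langle p_{j-1},v\rangle=0,\qquad\langle\delta_j,v\rangle=\dist(\delta_j,\R p_{j-1}),
\]
the distance being taken in the dual norm. By Lemma~\ref{lem:segment}, $K_j$ contains $x+\theta v$ and $x+(\theta-1)v$ for some $\theta$. Pair the first point with $p_{j-1}+\delta_j$ and the second with $p_{j-1}-\delta_j$. This gives
\[
\tfrac12\bigl(h_j(p_{j-1}+\delta_j)+h_j(p_{j-1}-\delta_j)\bigr)\ge h_{j-1}(p_{j-1})+\tfrac12\dist(\delta_j,\R p_{j-1}).
\]
Take expectations and sum over $j$. Since $h_0=0$ and $\|p_k\|_*\le5$, the inclusion~\eqref{eq:chain} yields
\begin{equation}\label{eq:dist}
\sum_j\E\dist\bigl(\delta_j,\R(4f+q_{j-1})\bigr)\le40A(k).
\end{equation}

Let $f_1,f_2$ be two members of an Auerbach basis of the dual space. They are unit vectors with $\|af_1+bf_2\|_*\ge\max\{|a|,|b|\}$. For $\|q\|_*\le1$, any vector $\delta$ and any scalars $a,b$, put
\[
D=\|\delta-a(4f_1+q)\|_*+\|\delta-b(4f_2+q)\|_* .
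\]
The triangle inequality gives $D\ge4\max\{|a|,|b|\}-|a|-|b|\ge2|a|$, and hence $\|\delta\|_*\le D+5|a|\le\frac72D$. So $\|\delta_j\|_*$ is at most $\frac72$ times the sum of its distances to the two lines $\R(4f_i+q_{j-1})$.

Applying~\eqref{eq:dist} to $f_1$ and $f_2$ and using~\eqref{eq:dual}, we obtain $\Ma(k)\le280A(k)$. The last assertion of the theorem follows from~\eqref{eq:gauss} and the lower bound in~\eqref{eq:main}.
\end{proof}

\subsection{Sparse vectors}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Let $Z$ have density proportional to $e^{-\|x\|_1/s}$. It satisfies~\eqref{eq:lip}, and the variables $|Z(i)|/s$ are independent standard exponentials. Thus
\[
\E\|Z\|_\infty\le s\log(en),\qquad\E\|Z\|_p\le s\bigl(n\Gamma(p+1)\bigr)^{1/p}.
\]
Theorem~\ref{thm:main} gives (i), and all of (ii) except the lower bound of order $n^{1/p}$.

For that bound, choose $v^i\in\V$ with $|v^i(i)|\ge1/2$ for each $i$. Join distinct $i$ and $j$ if $v^i(j)\ne0$ or $v^j(i)\ne0$. This graph has at most $(s-1)n$ edges, so by Tur\'an's theorem it has an independent set $I$ of size at least $n/(2s)$. Every signed sum of the vectors $v^i$, $i\in I$, has absolute value at least $1/2$ in each coordinate of $I$. This proves (ii).

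For (iii), it remains to show that $A(k)=\Theta(h^{1+1/p})$, where $h=\min\{n,\lfloor k^{1/3}\rfloor+1\}$. By~\cite[Theorem~1.1]{BPSS26}, on any $k$ edges with weights in $[0,1]$, the greedy algorithm keeps $\|d_t\|_\infty=O(h)$. Each greedy step raises $\|d_t\|_2^2$ by at most $2$, so $\|d_t\|_2^2\le\min\{2k,O(nh^2)\}=O(h^3)$. Hence $\|d_t\|_p\le\|d_t\|_2^{2/p}\|d_t\|_\infty^{1-2/p}=O(h^{1+1/p})$.

Conversely, as in~\cite{AAN98}, let the adversary keep requesting a unit edge between two of the first $h$ coordinates whose values are equal. Each such request raises $\|d_t\|_2^2$ by $2$. Either this continues for $k$ rounds, or the $h$ values become distinct integers. In both cases $\|d_t\|_2^2\ge h^3/16$ at some time $t\le k$. As $d_t$ is supported on $h$ coordinates, H\"older's inequality gives $\|d_t\|_p\ge h^{1+1/p}/4$.
\end{proof}

\section{An inequality on a line}\label{sec:onedim}

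For a convex function $g\colon\R\to\R$, put
\[
g^\sharp(z)=\min_{|c|\le2}\max\{g(z+c-1),\,g(z+c+1)\}.
\]
This is a functional form of Banaszczyk's transform~\cite{Ban98}. The proof of the next lemma is the first case of the one-dimensional inequality in~\cite[Section~5]{Lei26}, which uses nothing about the Gaussian beyond a bound on its density.

\begin{lemma}\label{lem:1d}
Let $W$ be an integrable random variable that lies in each interval of length $4$ with probability at most $1/3$. Then $\E g^\sharp(W)\le\E g(W)$ for every convex Lipschitz function $g$.
\end{lemma}

\begin{proof}
If $g$ is monotone, one of the choices $c=\pm1$ gives $g^\sharp\le g$. Otherwise $g$ tends to infinity in both directions, and by continuity there is $a$ with $g(a-1)=g(a+1)$. Call this value $\kappa$, and put $H=\kappa-\min g$. The minimum is attained in $[a-1,a+1]$. So the slopes of $g$ are at least $H/2$ to the right of $a+1$, and at most $-H/2$ to the left of $a-1$.

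If $|z-a|\le2$, the choice $c=a-z$ gives $g^\sharp(z)\le\kappa\le g(z)+H$. If $z>a+2$, take $c=-2$. The point $z-3$ lies between $a-1$ and $z-1$, and $g(z-1)\ge\kappa$. Hence
\[
g^\sharp(z)\le g(z-1)\le g(z)-H/2 .
\]
The case $z<a-2$ is symmetric. With $q=\Pr(|W-a|\le2)\le1/3$, we conclude that
\[
\E g^\sharp(W)-\E g(W)\le qH-(1-q)H/2\le0 .\qedhere
\]
\end{proof}

\section{Proof of the selection theorem}\label{sec:selection}

Fix a flat density $\pi$ and $v\in\V$. We may assume $v\ne0$, since otherwise every selection is admissible. For $f\in\mathcal C$ define
\[
f^\sharp(x)=\min_{|c|\le2}\max\bigl\{f(x+(c-1)v),\,f(x+(c+1)v)\bigr\}.
\]

\begin{lemma}\label{lem:majorant}
We have $f^\sharp\in\mathcal C$ and $\int f^\sharp\,d\pi\le\int f\,d\pi$. Moreover, for every $x$,
\[
\min\{f(x+v),f(x-v)\}\le f^\sharp(x).
\]
\end{lemma}

\begin{proof}
The maximum is jointly convex in $(x,c)$, so minimizing over $c$ leaves a convex function. Nonnegativity and the Lipschitz bound are inherited from $f$. For $|c|\le2$, the interval $[c-1,c+1]$ contains $1$ or $-1$, and convexity gives the pointwise inequality.

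For the integral inequality, write $x=y+zv$ with $y$ orthogonal to $v$, and put $m(y)=\int_\R\pi(y+zv)\,dz$. Flatness gives $m(y)\ge100e^{-2}\pi(y+zv)$ for every $z$. Thus, under $\pi$, the conditional density of $z$ given $y$ is at most $e^2/100<1/12$. Apply Lemma~\ref{lem:1d} to $g(z)=f(y+zv)$, and integrate over $y$.
\end{proof}

As in~\cite[Section~6]{Lei26}, a separation argument passes from one test function to all of them.

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
For $f\in\mathcal C$ and $p$ in the cube $Q=[0,1]^{\supp\mu}$, put
\[
F_f(p)=\int f\,d\mu^{p,v}-\int f\,d\pi .
\]
This is affine in $p$ and linear in $f$. The admissible selections are the intersection of the compact convex sets $\{p\in Q:F_f(p)\le0\}$. We must show that this intersection is nonempty.

For a single $f$, let $p$ choose at each $x$ a move with the smaller value of $f$. By Lemma~\ref{lem:majorant} and the hypothesis $\mu\cx\pi$,
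\[
\int f\,d\mu^{p,v}\le\int f^\sharp\,d\mu\le\int f^\sharp\,d\pi\le\int f\,d\pi .
\]
So $F_f(p)\le0$ for this $p$.

Now suppose that no $p$ satisfies the inequalities for $f_1,\dots,f_m\in\mathcal C$ simultaneously. The image of $Q$ under $(F_{f_1},\dots,F_{f_m})$ is then a compact convex set disjoint from $(-\infty,0]^m$. Strict separation gives $\alpha_1,\dots,\alpha_m\ge0$ with $\sum_i\alpha_iF_{f_i}>0$ on $Q$. This contradicts the previous paragraph for $f=\sum_i\alpha_if_i\in\mathcal C$. Every finite subfamily of the sets therefore has a common point, and compactness completes the proof.
\end{proof}

\begin{thebibliography}{BPSS26}

\bibitem[AA26]{AA26}
I.~Aden-Ali, \emph{Optimal online discrepancy minimization in linear time}, arXiv:2607.04388, 2026.

\bibitem[AAN{$^+$}98]{AAN98}
M.~Ajtai, J.~Aspnes, M.~Naor, Y.~Rabani, L.~J. Schulman and O.~Waarts, \emph{Fairness in scheduling}, J. Algorithms \textbf{29} (1998), 306--357.

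\bibitem[ALS21]{ALS21}
R.~Alweiss, Y.~P. Liu and M.~Sawhney, \emph{Discrepancy minimization via a self-balancing walk}, STOC 2021.

\bibitem[AT26]{AT26}
D.~J. Altschuler and K.~Tikhomirov, \emph{Online Beck--Fiala down to logarithmic sparsity}, arXiv:2607.14238, 2026.

\bibitem[Ban98]{Ban98}
W.~Banaszczyk, \emph{Balancing vectors and Gaussian measures of $n$-dimensional convex bodies}, Random Structures Algorithms \textbf{12} (1998), 351--360.

\bibitem[B\'ar79]{Bar79}
I.~B\'ar\'any, \emph{On a class of balancing games}, J. Combin. Theory Ser. A \textbf{26} (1979), 115--126.

\bibitem[BPSS26]{BPSS26}
N.~Bansal, M.~Prabhu, S.~Singla and S.~M. Sundaram, \emph{The cube-root phenomenon in online carpooling}, arXiv:2609.21348, 2026.

\bibitem[FW83]{FW83}
R.~Fagin and J.~H. Williams, \emph{A fair carpool scheduling algorithm}, IBM J. Res. Develop. \textbf{27} (1983), 133--139.

\bibitem[KRR24]{KRR24}
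J.~Kulkarni, V.~Reis and T.~Rothvoss, \emph{Optimal online discrepancy minimization}, STOC 2024; arXiv:2308.01406.

\bibitem[Lei26]{Lei26}
Y.~Lei, \emph{Online carpooling against an oblivious adversary}, arXiv:2611.00388, 2026.

\bibitem[LSS22]{LSS22}
Y.~P. Liu, A.~Sah and M.~Sawhney, \emph{A Gaussian fixed point random walk}, ITCS 2022.

\bibitem[Pis75]{Pis75}
G.~Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20} (1975), 326--350.

\bibitem[Spe77]{Spe77}
J.~Spencer, \emph{Balancing games}, J. Combin. Theory Ser. B \textbf{23} (1977), 68--74.

\end{thebibliography}

\end{document}
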